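\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cmll,proof}

\newcommand{\mypar}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[2]{[^{#1}#2]}
\newcommand{\dbr}[1]{[\![#1]\!]}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Query}{\mathcal{Q}}
\newcommand{\muLL}{\mu\mathsf{LL}^{\infty}}
\newcommand{\final}{\varnothing\bullet\sigma_\epsilon}

\begin{document}
\title{Forwarders for Recursive Asynchronous Multiparty Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Forwarders are proofs in linear logic that relay messages between the participants of a session. Carbone, Marin and Sch\"urmann showed that finite session types are asynchronously multiparty compatible exactly when a forwarder connects them. They left recursive types open.

We prove the correspondence for linear logic with arbitrarily nested least and greatest fixed points, with no bound on queues or on the nesting of sessions. We also determine which protocols have a circular forwarder, show that compatibility is $\Sigma^1_2$-complete, so that finite certificates cannot suffice, and use forwarders to compose recursive processes.
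\end{abstract}

\section{Introduction}

A session type~\cite{HVK98} prescribes what a process sends and receives on an endpoint. Read as propositions of linear logic~\cite{CP10,W14}, two session types can be composed when they are dual. For more participants, duality generalises to \emph{coherence}~\cite{CLMSW16}. Neither condition is necessary for \emph{multiparty compatibility}~\cite{DY13}, the semantic requirement that no message is lost and no participant waits in vain.

Carbone, Marin and Sch\"urmann~\cite{CMS23} closed this gap for finite protocols. Their main theorem says that a context is multiparty compatible if and only if its dual types a \emph{forwarder}, a process that only receives, queues and passes on messages. Their types have no recursion, and they list recursion and infinite executions as future work. Complete characterisations of recursive protocols have since been found for \emph{synchronous} communication, by global types~\cite{PY26} and by cyclic proofs~\cite{AMMP26}. Those protocols have finitely many states. With queues this fails, and we know of no earlier complete characterisation.

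In this paper, we give one. Types may nest least and greatest fixed points freely, and recursion may pass through the types of messages. Forwarders become non-wellfounded proofs. Our main result is that \emph{a recursive context is multiparty compatible if and only if its dual has a forwarder}. The same theorem characterises liveness and lock-freedom, and without fixed points it is the theorem of~\cite{CMS23}. We then settle when a forwarder can be a finite graph, and prove that in general it cannot even be computable.

\mypar{Outline and key contributions.} We provide
\begin{itemize}
\item an extension of multiparty compatibility to fixed points (\S~\ref{sec:compat});
\item a sound and complete characterisation of compatibility, liveness and lock-freedom by forwarder derivations (\S~\ref{sec:fwd}, Theorem~\ref{thm:main});
\item a semantic characterisation of circular forwarders, and the exact complexity of compatibility (\S~\ref{sec:circ}, Theorems~\ref{thm:circ} and~\ref{thm:complexity});
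\item admissibility of the composition rule \textsc{MCutF} for recursive processes (\S~\ref{sec:mcut}, Theorem~\ref{thm:mcut}).
\end{itemize}
Examples are in \S~\ref{sec:preview} and background in \S~\ref{sec:prelim}. We compare with earlier work in \S~\ref{sec:related} and conclude in \S~\ref{sec:concl}. The appendices contain the longer proofs.

\section{Preview}\label{sec:preview}

In the \emph{criss-cross} protocol of~\cite{CMS23}, both parties send before they receive. Suppose that they repeat it until $x$ decides to stop:
\[
\begin{array}{l}
x:\mu X.\,{\oplus}\{\mathsf{more}:\mathbf{name}\otimes\mathbf{cost}\parr X,\ \mathsf{stop}:\one\},\\
y:\nu X.\,{\with}\{\mathsf{more}:\mathbf{cost}^\bot\otimes\mathbf{name}^\bot\parr X,\ \mathsf{stop}:\bot\}.
\end{array}
\]
Connectives associate to the right. The types are not dual, but this recursive forwarder connects them:
\[
\begin{array}{rl}
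F=x.\mathsf{case}\{&\mathsf{more}:y[\mathsf{more}].\,x(u).\,y(v).\,y[u'\triangleright u\leftrightarrow u'].\,x[v'\triangleright v'\leftrightarrow v].\,F,\\
&\mathsf{stop}:y[\mathsf{stop}].\,x().\,y[\,]\ \}.
\end{array}
\]

Recursion raises three difficulties. First, a middleware can postpone an error forever. Take $x:\mu X.\,a\otimes X$ and $y:\nu X.\,b^\bot\parr X$ with $a\neq b$. The process that keeps receiving from $x$ and ignores $y$ is a valid infinite proof of the dual context, although the types do not match. So forwarders must be \emph{fair}.

Second, delivering every message does not make composition sound. With
\begin{equation}\label{eq:chatter}
x:\nu X.\,{\oplus}\{l:X\},\qquad y:\nu X.\,{\with}\{l:X\},
\end{equation}
both sides are willing to talk forever and produce nothing else. We shall require that every infinite run can be charged to a participant whose $\mu$-type promised to stop.

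Third, queues may have to grow. In
\begin{equation}\label{eq:grow}
x:\mu X.\,a\otimes a\otimes b^\bot\parr X,\qquad y:\nu X.\,a^\bot\parr b\otimes X,
\end{equation}
every message is eventually received. But after $n$ rounds of $x$, at least $n-1$ messages are in transit under any schedule. Hence no finite set of sequents describes this protocol.

\section{CP and Classical Linear Logic with Fixed Points}\label{sec:prelim}

\mypar{Types.} We use the formulas
\[
\begin{array}{rcl}
A&::=&a\mid a^\bot\mid\one\mid\bot\mid A\otimes A\mid A\parr A\mid{\oplus}\{l:A_l\}_{l\in I}\mid{\with}\{l:A_l\}_{l\in I}\\
&&\mid{!A}\mid{?A}\mid X\mid\mu X.A\mid\nu X.A,
\end{array}
\]
where $I$ is a finite non-empty set of labels. Labelled additives abbreviate iterated binary ones, with a single alternative written twice. Types are closed, and a connective other than $\mu,\nu$ separates each variable from its binder. The left operand of $\otimes$ or $\parr$ is called a \emph{payload}. It may contain recursion variables.

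\mypar{Duality.} Duality exchanges $a/a^\bot$, $\one/\bot$, $\otimes/\parr$, $\oplus/\with$, $!/?$ and $\mu/\nu$, and fixes variables.

\mypar{Traces.} The \emph{tree} of a type has the type at its root. The children of a connective are its operands, and the child of $\eta X.A$, for $\eta\in\{\mu,\nu\}$, is $A[\eta X.A/X]$. Only finitely many formulas occur in the tree. A \emph{trace} is an infinite path in it. Among the formulas that recur on a trace, one is a subformula of all the others, and it is a fixed point~\cite{BDS16}. If it is a $\nu$-formula, we have a \emph{$\nu$-trace}.

\mypar{Processes and typing.} The system $\muLL$ has the rules of classical linear logic, which type the processes of CP~\cite{W14}, and a rule that unfolds $\mu$ and $\nu$. Derivations may be infinite. A \emph{thread} follows a formula occurrence upwards along an infinite branch. It is \emph{valid} if it is principal infinitely often and describes a $\nu$-trace. A derivation is a \emph{proof} if every infinite branch has a valid thread. We identify processes with proofs and write $P\vdash\Delta$. We use the following result of Saurin~\cite{S23}, also stated in~\cite{BS26}.

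\begin{proposition}[Cut Elimination]\label{prop:cut}
Every fair multicut reduction sequence from a $\muLL$ proof converges to a cut-free proof of the same sequent.
\end{proposition}

\section{Multiparty Compatibility}\label{sec:compat}

As in~\cite{CMS23}, we execute the dual $\Delta^\bot$ of a context. Thus $\parr$, $\with$ and $\bot$ mean that a participant puts a message in a queue, and $\otimes$, $\oplus$ and $\one$ mean that it takes messages out.

\mypar{Extended types and queues.} The \emph{spine} of a type consists of the nodes of its tree that lie in no payload. A \emph{local type} for $x$ is a tree whose spine is annotated with endpoints of the context other than $x$. Each $\bot$, $\parr$, $\oplus$ and $?$ carries one endpoint $u$. Each $\one$, $\otimes$, $\with$ and $!$ carries a non-empty set $\tilde u$. Annotations need not be periodic.

A \emph{configuration} $\Theta\bullet\sigma$ consists of a context $\Theta$ of local types and a FIFO queue $\sigma(x,y)$ for each ordered pair of endpoints. A message is a payload, a label, a request $\Query$ or a termination signal $\ast$. All queues of $\sigma_\epsilon$ are empty.

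\begin{definition}[Type-Context Semantics]\label{def:sem}
An endpoint $x$ of $\Theta$ can \emph{act} by the following steps. Anything not mentioned is unchanged.
\begin{center}\small\upshape
\begin{tabular}{p{1.8cm}|p{4.7cm}|p{4.9cm}}
type of $x$&condition&effect\\\hline
$\bot^u$&&remove $x$; append $\ast$ to $\sigma(x,u)$\\
$A\parr^uB$&&$x:B$; append $A$ to $\sigma(x,u)$\\
${\with}^{\tilde u}\{l:B_l\}$&$l$ is any of the labels&$x:B_l$; append $l$ to each $\sigma(x,u)$\\\hline
$\eta X.B$&&the type of $x$ is unfolded\\\hline
$A\otimes^{\tilde u}B$&each $\sigma(u,x)$ has a payload $A_u$ at its head&$x:B$; remove these heads\\
${\oplus}^u\{l:B_l\}$&the head of $\sigma(u,x)$ is one of the labels, $l$&$x:B_l$; remove the head\\
$?^uB$&the head of $\sigma(u,x)$ is $\Query$&$x:B$; remove the head\\\hline
$!^{\tilde u}B$&$\tilde u$ is the rest of $\Theta$, has only $?$-types, and $\sigma=\sigma_\epsilon$&$x:B$; append $\Query$ to each $\sigma(x,u)$\\
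$\one^{\tilde u}$&$x$ is alone, each $\sigma(u,x)$ is $\ast$, other queues are empty&the result is $\final$\\
$a$&$\Theta=x:a,\,y:a^\bot$ and $\sigma=\sigma_\epsilon$&the result is $\final$
\end{tabular}
\end{center}
Here ``each'' ranges over $u\in\tilde u$. The four groups are \emph{emissions}, \emph{unfoldings}, \emph{consumptions} and \emph{global} steps. The last two steps are \emph{closing}.
\end{definition}

An endpoint is \emph{enabled} if it can act. A \emph{path} is a finite or infinite sequence of steps. A \emph{session} is an annotated context $\Theta$, and its paths start at $\Theta\bullet\sigma_\epsilon$.

\begin{definition}[Fair and Live Paths]
A path is \emph{fair} if every endpoint that is enabled at some point acts later. It is \emph{live} if it ends in $\final$, or if it is infinite and, at every point,
\begin{enumerate}
\item every endpoint present whose type is not $\one$ acts later, and
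\item every queued message other than $\ast$ is consumed later.
\end{enumerate}
\end{definition}
The two exceptions let a participant finish while the others continue.

\mypar{Nested sessions.} A $\otimes$-step of $x$ performs a \emph{gathering}, given by its node and the $\parr$-nodes that emitted the consumed payloads. The gathering spawns the context $x:A,\{u:A_u\}_{u\in\tilde u}$, in which we reuse the names of the endpoints. This context needs its own annotation.

A \emph{routing} of a context is defined coinductively. It consists of an annotation $\Theta$, its \emph{root}, and a routing of the spawned context for each gathering performed on some path of $\Theta$. So a routing is a tree of sessions. A \emph{descent} is an infinite branch $\Theta_0,g_0,\Theta_1,g_1,\ldots$ of this tree, where the gathering $g_i$ spawns $\Theta_{i+1}$. An endpoint present in every $\Theta_i$ follows a trace along the descent: for each $i$, go from the root of its type in $\Theta_i$ to its payload in $g_i$.

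\begin{definition}[Multiparty Compatibility]\label{def:mpc}
A routing is
\begin{itemize}
\item \emph{lock-free} if every finite path of each of its sessions extends to a live path;
\item \emph{live} if every fair path of each of its sessions is live;
\item \emph{executable} if it is live and some endpoint follows a $\nu$-trace along every infinite fair path of a session and along every descent.
\end{itemize}
A context $\Delta\neq\varnothing$ is \emph{multiparty compatible} if $\Delta^\bot$ has an executable routing.
\end{definition}

A $\nu$-trace in $\Delta^\bot$ is the dual of an infinite unfolding of a $\mu$ in $\Delta$. Context~\eqref{eq:chatter} has a live routing but is not compatible, while~\eqref{eq:grow} is compatible. Descents do occur: if $\Delta^\bot$ is $x:\nu X.\,X\parr\bot,\ y:\mu X.\,X\otimes\one$, each session is finite and spawns a copy of itself.

\mypar{Relationship to Previous Definitions.} Without fixed points, paths are finite, fair means maximal, and there are no descents. The three notions then coincide with Definition~3 of~\cite{CMS23}.

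Ordinary asynchronous local types are also a special case, with sorts counted as part of labels. Translate output to $q$ as ${\with}^q$, input from $q$ as ${\oplus}^q$, recursion as $\mu$ and $\mathsf{end}$ as $\bot^z$. Here $z$ is an extra endpoint whose type $\one$ is annotated with all participants. Up to unfolding and termination steps, our fair and live paths are then those of Ghilezan et al.~\cite{GPPSY21}.

\mypar{Properties of Multiparty Compatibility.} We show that the choices of the participants determine a run up to scheduling. The argument is that of Kahn and Keller~\cite{K74,K75}. We need it also for bounded queues.

For $1\le k\le\infty$, a \emph{$k$-step} is a step between configurations whose queues have length at most $k$. The terms \emph{$k$-path}, \emph{$k$-enabled} and \emph{$k$-fair} refer to $k$-steps. A fair $k$-path is $k$-fair.

The \emph{event} of a step records the node at which the endpoint acts, the label chosen, and the nodes that emitted the consumed messages. Let $\Ev(\pi)$ be the set of events of $\pi$. A path visits each node at most once, so $\Ev(\pi)$ determines the nodes visited and the messages emitted and consumed. Hence \emph{paths of a session with the same events have the same traces and gatherings, and one is live if the other is}.

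An \emph{oracle} for a session selects a label at every $\with$-node of its spines. A path \emph{follows} the oracle if its $\with$-steps choose these labels. Every path follows some oracle.

\begin{lemma}[Diamond]\label{lem:diamond}
If a global step is possible, no other step is. If $x\neq y$ are $k$-enabled, then every $k$-step of $x$ remains possible, with the same event, after a $k$-step of $y$, and the two steps commute.
\end{lemma}
\begin{proof}
A global step requires each other endpoint to be absent, to have type $a^\bot$, or to have a $?$-type and face empty queues. This gives the first claim, so in the second neither step is global. The $k$-steps of $x$ then depend only on its type, the heads of the queues $\sigma(u,x)$ and the lengths of the queues $\sigma(x,u)$. A step of $y$ can affect these queues only by appending to $\sigma(y,x)$ or removing from $\sigma(x,y)$. Neither disables a step of $x$. Finally, appending to a non-empty queue commutes with removing its head.\qed
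\end{proof}

So a $k$-enabled endpoint stays $k$-enabled until it acts, and $k$-fairness, like liveness, can be checked on any suffix. Serving enabled endpoints in round-robin order extends any finite path to a fair one, following any oracle that the finite path follows. Live paths are fair, because an enabled $\one$ forces the closing step.

\begin{lemma}[Determinacy]\label{lem:det}
Let $\pi$ and $\rho$ be $k$-paths of a session that follow the same oracle, with $\rho$ $k$-fair. Then $\Ev(\pi)\subseteq\Ev(\rho)$, with equality if $\pi$ is $k$-fair. If $\pi$ is finite, it extends to a $k$-fair $k$-path with the same events as $\rho$.
\end{lemma}
\begin{proof}
We prove the last claim by induction on the length of $\pi$. Suppose a prefix $\pi'$ extends to such a path $\pi'\rho'$, and the next step of $\pi$ is by $x$. Then $x$ is $k$-enabled at the start of $\rho'$, so it acts in $\rho'$. By Lemma~\ref{lem:diamond} and the common oracle, its first step there has the same event as the step of $\pi$, and commutes to the front of $\rho'$. This preserves the events and $k$-fairness. The inclusion follows by taking finite prefixes, and the equality by symmetry.\qed
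\end{proof}

\section{Asynchronous Forwarders}\label{sec:fwd}

\mypar{Contexts.} We keep the contexts of~\cite{CMS23}. An entry $\dbr\Psi x:B$ gives the local type of $x$ and the messages received from $x$ but not yet passed on. An entry $\dbr\Psi x:\cdot$ describes an endpoint that has terminated. The list $\Psi$ consists of boxes $\br um$, holding a message $m$ for $u$, and boxes for different destinations commute. We write $\br{\tilde u}m$ for one box per $u\in\tilde u$. These contexts contain the same data as configurations, and we identify the two.

\begin{figure}[t]
\[\small
\begin{array}{c}
\infer[\textsc{Ax}]{\Vdash x:a,\ y:a^\bot}{}
\qquad
\infer[\one]{\Vdash\{\br x\ast u:\cdot\}_{u\in\tilde u},\ x:\one^{\tilde u}}{}
\qquad
\infer[\bot]{\Vdash\Gamma,\dbr\Psi x:\bot^u}{\Vdash\Gamma,\dbr\Psi\br u\ast x:\cdot}
\\[2ex]
\infer[\parr]{\Vdash\Gamma,\dbr\Psi x:A\parr^uB}{\Vdash\Gamma,\dbr\Psi\br uA x:B}
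\qquad
\infer[\eta\in\{\mu,\nu\}]{\Vdash\Gamma,\dbr\Psi x:\eta X.B}{\Vdash\Gamma,\dbr\Psi x:B[\eta X.B/X]}
\\[2ex]
\infer[\otimes]{\Vdash\Gamma,\{\br x{A_u}\dbr{\Psi_u}u:C_u\}_{u\in\tilde u},\dbr\Psi x:A\otimes^{\tilde u}B}
{\Vdash\{u:A_u\}_{u\in\tilde u},\ x:A&\quad\Vdash\Gamma,\{\dbr{\Psi_u}u:C_u\}_{u\in\tilde u},\dbr\Psi x:B}
\\[2ex]
\infer[\with]{\Vdash\Gamma,\dbr\Psi x:{\with}^{\tilde u}\{l:B_l\}_{l\in I}}{\{\Vdash\Gamma,\dbr\Psi\br{\tilde u}l x:B_l\}_{l\in I}}
\quad
\infer[\oplus]{\Vdash\Gamma,\br xj\dbr{\Psi_u}u:C,\dbr\Psi x:{\oplus}^u\{l:B_l\}_{l\in I}}{\Vdash\Gamma,\dbr{\Psi_u}u:C,\dbr\Psi x:B_j&(j\in I)}
\\[2ex]
\infer[!]{\Vdash\{u:{?B_u}\}_{u\in\tilde u},\ x:{!^{\tilde u}B}}{\Vdash\{u:{?B_u}\}_{u\in\tilde u},\br{\tilde u}\Query x:B}
\qquad
\infer[?]{\Vdash\Gamma,\br x\Query\dbr{\Psi_u}u:C,\dbr\Psi x:{?^uB}}{\Vdash\Gamma,\dbr{\Psi_u}u:C,\dbr\Psi x:B}
\end{array}
\]
\caption{Forwarder rules. Each $C$ or $C_u$ is a local type or $\cdot$. The left premiss of $\otimes$ may be given any annotation.}\label{fig:rules}
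\end{figure}

\mypar{Judgements and rules.} Figure~\ref{fig:rules} gives the rules of~\cite{CMS23}, with labels and unfolding added. We omit process terms, which are read off as in CP with fresh names for payloads. A \emph{derivation} of a session $\Theta$ is a possibly infinite tree of rule instances with conclusion $\Vdash\Theta$, whose leaves are instances of \textsc{Ax} or $\one$.

Comparing with Definition~\ref{def:sem}, a rule applies to $x$ exactly when $x$ is enabled. Closing steps give the rules without premisses. Otherwise, the premisses are the results of the steps of $x$, together with the spawned context in the case of $\otimes$.

A \emph{session root} of a derivation is its root or a left premiss of $\otimes$. A \emph{local branch} is a maximal branch that starts at a session root and enters no further left premiss of $\otimes$. It is a path of the session at that root. Each oracle is followed by exactly one local branch from that root.

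\begin{definition}[Forwarder]
A derivation is \emph{weakly fair} if every node lies on a live local branch, and \emph{fair} if every local branch is live. A \emph{forwarder} is a fair derivation in which every infinite branch has a valid thread.
\end{definition}
Threads run through the types of endpoints and through boxed payloads.

\mypar{Properties of Forwarders.} The \emph{erasure} of a context keeps the types of its endpoints and its boxed payloads, without annotations.

\begin{proposition}\label{prop:embed}
The erasure of a forwarder is a cut-free $\muLL$ proof.
\end{proposition}
\begin{proof}
Each rule erases to the rule of linear logic for the same connective, and threads are unchanged. A labelled additive gives a block of binary rules. The intermediate formulas of the block contain the next formula of the thread, so the least recurring formula is unaffected.\qed
\end{proof}

\mypar{Relation to Multiparty Compatibility.} A derivation fixes one schedule, while Definition~\ref{def:mpc} speaks of all of them. Our main theorem says that one is enough.

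\begin{theorem}\label{thm:main}
Let $\Theta$ be an annotation of $\Delta^\bot$. Then $\Theta$ is the root of
\begin{enumerate}
\item a lock-free routing iff it has a weakly fair derivation;
\item a live routing iff it has a fair derivation;
\item an executable routing iff it has a forwarder.
\end{enumerate}
In particular, $\Delta$ is multiparty compatible iff some annotation of $\Delta^\bot$ has a forwarder.
\end{theorem}
\begin{proof}[Sketch]
From a routing, apply the rules according to a fair scheduler. From a derivation, match each path with a local branch that makes the same choices, use Lemma~\ref{lem:det}, and read the routing off the left premisses. Appendix~\ref{app:main} has the full proof.\qed
\end{proof}

Without fixed points every derivation is finite, and hence a forwarder. So Theorem~\ref{thm:main} contains Theorem~1 of~\cite{CMS23}.

\section{Circular Forwarders and Their Limits}\label{sec:circ}

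\mypar{Circular forwarders.} A forwarder is \emph{circular} if it has finitely many distinct subderivations, so that it can be drawn as a finite graph.

A routing is \emph{finite-state} if only finitely many local types, compared as annotated trees, occur on the paths of its sessions. With two endpoints the routing is unique, and it is always finite-state. A routing is \emph{bounded} if every fair path of a session has the same events as some $k$-path, for a finite $k$ \emph{that may depend on the path}.

\begin{theorem}\label{thm:circ}
A session has a circular forwarder iff it is the root of an executable routing that is finite-state and bounded.
\end{theorem}
\begin{proof}[Sketch]
Boundedness lets each run be rescheduled with knowledge of all future choices, and with its own bound. A forwarder has neither freedom. We show that a bound that is too small fails at a finite stage. K\"onig's lemma then gives one scheduler with one bound, and finite-memory determinacy of games makes the derivation circular. Appendix~\ref{app:circ} has the full proof.\qed
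\end{proof}

For example, context~\eqref{eq:grow} has a forwarder but no circular one.

\mypar{Complexity.} One might hope that some richer kind of finite certificate covers all compatible contexts. The next theorem, proved in Appendix~\ref{app:complexity}, rules this out.

\begin{theorem}\label{thm:complexity}
Multiparty compatibility is $\Sigma^1_2$-complete. For contexts with two endpoints it is $\Pi^1_1$-complete. Both lower bounds hold for types built from additives and fixed points alone.
\end{theorem}

\begin{corollary}
No proof system with countable proofs and an arithmetical correctness condition is sound and complete for compatibility, even with two endpoints. Moreover, some compatible context has no computable forwarder.
\end{corollary}
\begin{proof}
Provability in such a system is $\Sigma^1_1$, and a $\Pi^1_1$-complete set is not. Having a computable forwarder is $\Pi^1_1$, and a $\Sigma^1_2$-complete set is not.\qed
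\end{proof}

So a complete system needs a global condition as strong as the quantification over all infinite branches in the definition of a forwarder.

\section{Composing Processes with Asynchronous Forwarders}\label{sec:mcut}

\mypar{Multiparty Process Composition.} The composition rule of~\cite{CMS23} is
\[
\infer[\textsc{MCutF}]{(\boldsymbol\nu\tilde x:F)(R_1\mid\cdots\mid R_n)\vdash\Sigma_1,\ldots,\Sigma_n}
{\{R_i\vdash\Sigma_i,x_i:A_i\}_{i\le n}&\quad F\Vdash\{x_i:A_i^\bot\}_{i\le n}}
\]
We now allow the $R_i$ to be arbitrary $\muLL$ proofs and $F$ to be any forwarder. By Theorem~\ref{thm:main}, a suitable $F$ exists exactly when $\{x_i:A_i\}_{i\le n}$ is compatible.

\mypar{Semantics and admissibility.} We read the conclusion as the erasure of $F$ cut against $R_1,\ldots,R_n$, and run it by multicut reduction.

\begin{theorem}[\textsc{MCutF} Admissibility]\label{thm:mcut}
Given the premisses of \textsc{MCutF}, every fair reduction of the composition converges to a cut-free proof $S\vdash\Sigma_1,\ldots,\Sigma_n$. If no $\nu$ occurs in $\Sigma_1,\ldots,\Sigma_n$, then $S$ is finite.
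\end{theorem}
\begin{proof}
Every infinite branch of the composition ends up in some $R_i$ or in the erasure of $F$. By Proposition~\ref{prop:embed} the composition is a proof, so Proposition~\ref{prop:cut} applies. If its conclusion contains no $\nu$, neither does the cut-free proof $S$. Then $S$ has no valid thread and so no infinite branch. It is finite by K\"onig's lemma.\qed
\end{proof}

A fair derivation would not suffice in place of $F$. The dual of~\eqref{eq:chatter} has one, and each of the two types is provable on its own. Composing them would give the empty sequent, which has no cut-free proof.

\section{Related Work}\label{sec:related}

We build on Carbone, Marin and Sch\"urmann~\cite{CMS23}. The queue semantics, the forwarder rules and \textsc{MCutF} are theirs. Their soundness proof relies on finite paths and invertible rules, and we replace it by Lemma~\ref{lem:det}. Our liveness condition follows Ghilezan et al.~\cite{GPPSY21}.

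The closest completeness results with recursion are synchronous. Pischke and Yoshida~\cite{PY26} build a global type from any safe and live context, using a round-robin schedule as we do. Acclavio et al.~\cite{AMMP26} characterise lock-free tail-recursive networks by fair cyclic proofs, and our weak fairness adapts their condition. Horne~\cite{H20} treats compatibility with circular sequents. The first two parts of Theorem~\ref{thm:main} are asynchronous counterparts of the characterisations in~\cite{AMMP26,PY26}. They also cover infinite state spaces and spawned sessions.

Global types that separate outputs from inputs~\cite{CDG21,DGD21,BDL24} resemble the process terms of forwarders. They guarantee lock-freedom and the absence of orphan messages, but we are not aware of a converse for them. Their queues are kept outside the type, so a regular global type need not correspond to a circular derivation.

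Fixed points in session calculi based on linear logic are studied in~\cite{LM16,CP22}, and Padovani and Zavattaro~\cite{PZ25} treat fair termination of asynchronous binary sessions. The thread condition and cut elimination that we use come from~\cite{BDS16,S23}.

Our boundedness is a path-by-path form of existential boundedness~\cite{GKM07}. Lange and Yoshida~\cite{LY19} relate the latter to $k$-multiparty compatibility for a given $k$. Raising a bound when it causes a deadlock is an idea of Parks~\cite{P95}, refined to local deadlocks by Geilen and Basten~\cite{GB03}. We use it to obtain one bound for all runs.

Undecidability for communicating machines goes back to Brand and Zafiropulo~\cite{BZ83}. Using recurrence to reach the analytical hierarchy is a technique of Harel~\cite{H86}, and Das, De and Saurin~\cite{DDS23} apply it to linear logic with fixed points. The additional quantifier in Theorem~\ref{thm:complexity} comes from the choice of annotations.

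\section{Conclusions and Future Work}\label{sec:concl}

Forwarders characterise asynchronous multiparty compatibility in the presence of arbitrary fixed points. Circular forwarders capture exactly the finite-state bounded protocols, and no effective proof system captures all the others.

\mypar{Process Language.} We have not treated the second-order quantifiers, for which~\cite{CMS23} also conjectures an extension.

\mypar{Finite Certificates.} Sequents that describe queues by regular expressions could give finite certificates for protocols such as~\eqref{eq:grow}. By Theorem~\ref{thm:complexity} such a system must be incomplete, and it would be useful to know its exact range.

\begin{thebibliography}{99}
\bibitem{AMMP26} Acclavio, M., Manara, G., Montesi, F., Peressotti, M.: Two sides of the same proof: extraction and projection in choreographic programming. arXiv:2610.29736 (2026)
\bibitem{BDS16} Baelde, D., Doumane, A., Saurin, A.: Infinitary proof theory: the multiplicative additive case. In: CSL (2016)
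\bibitem{BDL24} Barbanera, F., Dezani-Ciancaglini, M., de'Liguoro, U.: Partial typing for asynchronous multiparty sessions. arXiv:2410.00537 (2024)
\bibitem{BS26} Bauer, E., Saurin, A.: A uniform cut-elimination theorem for linear logics with fixed points and super exponentials. In: CSL (2026)
\bibitem{BZ83} Brand, D., Zafiropulo, P.: On communicating finite-state machines. J. ACM 30(2) (1983)
\bibitem{BL69} B\"uchi, J.R., Landweber, L.H.: Solving sequential conditions by finite-state strategies. Trans. AMS 138 (1969)
\bibitem{CP10} Caires, L., Pfenning, F.: Session types as intuitionistic linear propositions. In: CONCUR (2010)
\bibitem{CLMSW16} Carbone, M., Lindley, S., Montesi, F., Sch\"urmann, C., Wadler, P.: Coherence generalises duality: a logical explanation of multiparty session types. In: CONCUR (2016)
\bibitem{CMS23} Carbone, M., Marin, S., Sch\"urmann, C.: A logical interpretation of asynchronous multiparty compatibility. arXiv:2305.16240 (2023)
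\bibitem{CDG21} Castellani, I., Dezani-Ciancaglini, M., Giannini, P.: Global types and event structure semantics for asynchronous multiparty sessions. arXiv:2102.00865 (2021)
\bibitem{CP22} Ciccone, L., Padovani, L.: An infinitary proof theory of linear logic ensuring fair termination in the linear $\pi$-calculus. In: CONCUR (2022)
\bibitem{DGD21} Dagnino, F., Giannini, P., Dezani-Ciancaglini, M.: Deconfined global types for asynchronous sessions. arXiv:2111.11984 (2021)
\bibitem{DDS23} Das, A., De, A., Saurin, A.: Comparing infinitary systems for linear logic with fixed points. In: FSTTCS (2023)
\bibitem{DY13} Deni\'elou, P.-M., Yoshida, N.: Multiparty compatibility in communicating automata: characterisation and synthesis of global session types. In: ICALP (2013)
\bibitem{GB03} Geilen, M., Basten, T.: Requirements on the execution of Kahn process networks. In: ESOP (2003)
\bibitem{GKM07} Genest, B., Kuske, D., Muscholl, A.: On communicating automata with bounded channels. Fundam. Inform. 80 (2007)
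\bibitem{GPPSY21} Ghilezan, S., Pantovi\'c, J., Proki\'c, I., Scalas, A., Yoshida, N.: Precise subtyping for asynchronous multiparty sessions. PACMPL 5(POPL) (2021)
\bibitem{H86} Harel, D.: Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. J. ACM 33(1) (1986)
\bibitem{HVK98} Honda, K., Vasconcelos, V.T., Kubo, M.: Language primitives and type discipline for structured communication-based programming. In: ESOP (1998)
\bibitem{H20} Horne, R.: Session subtyping and multiparty compatibility using circular sequents. In: CONCUR (2020)
\bibitem{K74} Kahn, G.: The semantics of a simple language for parallel programming. In: IFIP Congress (1974)
\bibitem{K75} Keller, R.M.: A fundamental theorem of asynchronous parallel computation. In: Parallel Processing, LNCS 24 (1975)
\bibitem{LY19} Lange, J., Yoshida, N.: Verifying asynchronous interactions via communicating session automata. In: CAV (2019)
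\bibitem{LM16} Lindley, S., Morris, J.G.: Talking bananas: structural recursion for session types. In: ICFP (2016)
\bibitem{PZ25} Padovani, L., Zavattaro, G.: Fair termination of asynchronous binary sessions. arXiv:2503.07273 (2025)
\bibitem{P95} Parks, T.M.: Bounded Scheduling of Process Networks. PhD thesis, UC Berkeley (1995)
\bibitem{PY26} Pischke, K., Yoshida, N.: Top-down = bottom-up: sound and complete characterisations of liveness by multiparty global protocols. PACMPL 10(OOPSLA2) (2026)
\bibitem{R67} Rogers, H.: Theory of Recursive Functions and Effective Computability. McGraw-Hill (1967)
\bibitem{S23} Saurin, A.: A linear perspective on cut-elimination for non-wellfounded sequent calculi with least and greatest fixed-points. In: TABLEAUX (2023)
\bibitem{W14} Wadler, P.: Propositions as sessions. J. Funct. Program. 24(2--3) (2014)
\end{thebibliography}

\appendix

\section{Compatibility vs.\ Forwarders}\label{app:main}

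We first translate the thread condition into traces of endpoints.

\begin{lemma}\label{lem:threads}
Let $b$ be an infinite branch of a derivation.
\begin{enumerate}
\item If $b$ has a last session root, it has a valid thread iff some endpoint follows a $\nu$-trace along the local branch that $b$ takes from that root.
\item Otherwise, it has a valid thread iff some endpoint follows a $\nu$-trace along the sequence of sessions and gatherings on $b$, defined as for descents.
\end{enumerate}
\end{lemma}
\begin{proof}
Every thread extends down to the root of the derivation. Session roots have no boxes, so at each of them the thread is at an endpoint $x$. Along a local branch it either stays with $x$ or enters a box, where it is never principal again. This proves~(1). The thread reaches the next session root on $b$ only if it passes to the payload of $x$ in the corresponding gathering. That payload is again named $x$, which proves~(2).\qed
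\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
\emph{From routings to derivations.} A \emph{scheduler} for a session chooses an enabled endpoint, when there is one, given the path so far. It is \emph{fair} if all maximal paths that obey it are fair. Round robin is an example.

Take a lock-free routing and a fair scheduler for each of its sessions. This covers all three parts: a live routing is lock-free, since finite paths extend to fair ones. We build a derivation corecursively. At a node reached by the path $\pi$ of a session, some endpoint is enabled, because $\pi$ extends to a live path and has not closed. Apply the rule for the endpoint that the scheduler chooses. At a left premiss of $\otimes$, start the session that the routing assigns to the gathering. Every local branch obeys a scheduler and is therefore a fair path.

(1) Let a node be reached by $\pi$. Extend $\pi$ to a live path $\rho$, following an oracle $\omega$. The local branch that follows $\omega$ passes through the node. It has the same events as $\rho$ by Lemma~\ref{lem:det}, so it is live.

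(2) If the routing is live, every local branch is live, since it is fair.

(3) An infinite branch either ends in an infinite fair path of a session or determines a descent. If the routing is executable, Lemma~\ref{lem:threads} gives a valid thread in both cases.

\smallskip
\emph{From derivations to routings.} Take a weakly fair derivation. This again covers all three parts, since fair derivations are weakly fair. Let $n$ be a session root and $\pi$ a finite path of its session. We claim that some live local branch from $n$ follows an oracle in common with $\pi$.

Start with any live local branch from $n$. Find its first step, if any, that is made at a $\with$-node where $\pi$ chooses a different label. There, take the premiss for the label of $\pi$ instead, and continue along a live local branch through that premiss. The earlier part of the branch is unchanged. Each such repair settles a new one among the finitely many $\with$-nodes of $\pi$. So the repairs stop, which proves the claim.

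By Lemma~\ref{lem:det}, $\pi$ extends to a path with the same events as this branch. Hence $\pi$ extends to a live path, and each gathering of $\pi$ is performed on a local branch from $n$.

Define a routing $r(n)$ corecursively. Its root is the session at $n$. For each gathering $g$ performed on a path of this session, choose a $\otimes$-rule that performs $g$ on a local branch from $n$. Assign to $g$ the routing $r(n')$, where $n'$ is the left premiss of that rule. Let $r$ be the routing so obtained at the root of the derivation.

(1) We have just shown that $r$ is lock-free.

(2) Suppose the derivation is fair. Let $\pi$ be a fair path of a session of $r$, following $\omega$. The local branch that follows $\omega$ is live, and hence fair. By Lemma~\ref{lem:det} it has the same events as $\pi$. So $\pi$ is live.

(3) Suppose the derivation is a forwarder. If the path $\pi$ in~(2) is infinite, so is the matching local branch. By Lemma~\ref{lem:threads}(1) an endpoint follows a $\nu$-trace on that branch, and hence on $\pi$. A descent of $r$ gives a sequence of session roots, each above the previous one. They lie on one infinite branch, whose gatherings at left premisses are those of the descent. Lemma~\ref{lem:threads}(2) gives a $\nu$-trace along the descent.\qed
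\end{proof}

\section{Circular Forwarders}\label{app:circ}

In the next two lemmas, we fix a session all of whose fair paths are live. For finite $k$, call a configuration \emph{$k$-doomed} if no $k$-path from it is live. A queue is \emph{full} if it has length $k$.

\begin{lemma}\label{lem:doomed}
If a $k$-fair $k$-path $\pi$ is not live, then all its configurations from some point on are $k$-doomed.
\end{lemma}
\begin{proof}
Let $\pi$ follow $\omega$, and let $\rho$ be a fair path following $\omega$. Then $\rho$ is live, and $\Ev(\pi)\subseteq\Ev(\rho)$ by Lemma~\ref{lem:det}. Let $E$ be the set of endpoints that have an event in $\rho$ but not in $\pi$. For $x\in E$, let $e_x$ be the first such event. In $\pi$, the endpoint $x$ performs just its finitely many events before $e_x$.

As $\pi$ is not live, it is not fair. So some endpoint $y$ is enabled from some point on and never acts again. Its pending step under $\omega$ gives an event of $\rho$, by Lemma~\ref{lem:det}. Hence $y\in E$.

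Let $\Gamma$ be any configuration of $\pi$ so late that $y$ is enabled and the following finitely many events of $\pi$ have all occurred:
\begin{itemize}
\item those of members of $E$;
\item those that consume a message emitted by a member of $E$;
\item those that emit a message consumed by some $e_x$.
\end{itemize}
By $k$-fairness, no $x\in E$ is $k$-enabled at $\Gamma$. In particular $e_x$ is not an unfolding. There are three cases.
\begin{enumerate}
\item[(a)] $e_x$ is an emission. Then some queue $\sigma(x,u)$ to which it appends is full. Its head is not $\ast$, since $x$ is still present. So $u$ consumes this head in $\rho$. By the choice of $\Gamma$ it does not do so in $\pi$, and therefore $u\in E$.
\item[(b)] $e_x$ is a consumption. Then $x$ is not enabled, since consumptions do not lengthen queues. The messages that $e_x$ consumes are the next ones due to $x$ from their senders. So one of them, from $u$ say, has not been emitted, and $\sigma(u,x)$ is empty. By the choice of $\Gamma$ it is never emitted in $\pi$, and therefore $u\in E$.
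\item[(c)] $e_x$ is global.
\end{enumerate}
The endpoint $y$ is enabled but not $k$-enabled. Only emissions can be blocked in this way, so $y$ is in case~(a).

Now take any $k$-path from $\Gamma$, with any choices. Until a member of $E$ acts, the queues in~(a) stay full and those in~(b) stay empty. Meanwhile the full queue of $y$, whose head is not $\ast$, prevents every global step. So no member of $E$ can be the first to act. Hence $y$ never acts and no closing step occurs, and the path is not live.\qed
\end{proof}

\begin{lemma}\label{lem:uniform}
Suppose that finitely many local types occur on the paths of the session, and that each fair path has the same events as a $k$-path for some finite $k$. Then there are a finite $K$ and a fair scheduler whose paths are all $K$-paths.
\end{lemma}
\begin{proof}
Order the endpoints cyclically. A \emph{state} is a triple $(\Gamma,k,p)$ of a configuration reached by a $k$-path, the bound $k$, and an endpoint $p$. Local types are compared as annotated trees, so there are finitely many states for each $k$. Start from $(\Theta\bullet\sigma_\epsilon,1,p_0)$, for any endpoint $p_0$, and move as follows.
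\begin{itemize}
\item If $\Gamma=\final$, stop.
\item If $\Gamma$ is $k$-doomed, move to $(\Gamma,k+1,p)$.
\item Otherwise some endpoint is $k$-enabled. Let $x$ be the first one after $p$. Move to $(\Gamma',k,x)$, for any result $\Gamma'$ of a step of $x$.
\end{itemize}

Suppose that infinitely many states are reachable. By K\"onig's lemma some infinite walk repeats no state, so $k$ is unbounded along it. The steps of this walk follow an oracle $\omega$. By hypothesis, some $k_0$-path $\rho$ following $\omega$ is live, and hence fair. Consider a move of the walk from $(\Gamma,k,p)$ to $(\Gamma,k+1,p)$ with $k\ge k_0$. The steps so far form a $k$-path following $\omega$, and $\rho$ is a $k$-fair $k$-path. By Lemma~\ref{lem:det}, these steps extend to a live $k$-path. So $\Gamma$ is not $k$-doomed, a contradiction.

Thus $k$ never exceeds some $K$, and the moves define a scheduler. A maximal walk either stops at $\final$ or is infinite with $k$ eventually constant. In the second case its steps form a $k$-fair $k$-path whose late configurations are not $k$-doomed. This path is live by Lemma~\ref{lem:doomed}. In both cases the path is fair.\qed
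\end{proof}

\begin{proof}[of Theorem~\ref{thm:circ}]
Given a circular forwarder, take the executable routing built in Appendix~\ref{app:main}. Each fair path has the same events as a local branch, and every finite path extends to a fair one. The forwarder has finitely many sequents, so the routing is bounded and finite-state.

Conversely, take an executable routing that is finite-state and bounded. Its sessions use finitely many endpoints and local types, so there are finitely many distinct annotated contexts among them. Choose a scheduler for each by Lemma~\ref{lem:uniform}. Appendix~\ref{app:main} then builds a forwarder with a uniform bound on its queues. Its sequents form a finite set $S$.

Consider the following game on $S$. Prover chooses a rule instance with the current sequent as conclusion and all premisses in $S$, and Refuter chooses a premiss. A player who cannot move loses. Prover wins an infinite play if it has a valid thread and, when it has a last session root, is live from that root on. The winning strategies of Prover are exactly the forwarders with sequents in $S$, so Prover has one.

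The winning condition is $\omega$-regular. A valid thread can be guessed by a nondeterministic automaton, since there are finitely many formula positions in $S$. For liveness, note that $\ast$ is always the last message of its queue. So it is enough to check that every endpoint present and not of type $\one$ is later principal, and that every queue with a head other than $\ast$ is later read.

By the B\"uchi--Landweber theorem~\cite{BL69}, the winner of a game on a finite graph with an $\omega$-regular winning condition has a finite-memory winning strategy. Such a strategy is a circular forwarder.\qed
\end{proof}

\section{Complexity of Compatibility}\label{app:complexity}

\begin{proof}[of Theorem~\ref{thm:complexity}]
\emph{Upper bounds.} A routing is a countable object. It is executable if all paths and descents satisfy a condition that is arithmetical in the routing. So compatibility is $\Sigma^1_2$. With two endpoints the routing is unique and arithmetically definable, so compatibility is $\Pi^1_1$.

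\smallskip
\emph{Machines.} Let $S$ be a $\Sigma^1_2$ set of numbers. It has a normal form~\cite[Ch.~16]{R67}
\[
n\in S\iff\exists\alpha\in2^{\mathbb N}\ \forall\beta\in2^{\mathbb N}\ \exists i\ \forall j\ R(n,i,j,\alpha,\beta),
\]
with $R$ decidable. Consider the program that tests $R$ repeatedly, starting from $i=j=0$. On success it increments $j$. On failure it passes through a \emph{marked} state, increments $i$ and resets $j$. The marked state is visited finitely often iff $\exists i\,\forall j\,R$ holds.

Finite automata with a FIFO memory simulate Turing machines. So from $n$ we can compute such an automaton $M$ for this program, with initially empty memory and one marked state $q_*$. Each state of $M$ either enqueues a fixed letter, dequeues a letter and branches on it, or reads the next bit of $\alpha$ or of $\beta$ and branches on it. We arrange that $M$ never dequeues from an empty memory. By storing one more bit of $\alpha$ and cycling the memory at each test, we also arrange that it dequeues and reads $\alpha$ infinitely often on all inputs.

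\smallskip
\emph{The context.} We describe $\Delta^\bot$, which has endpoints $m,e,o,y_0,y_1$. The labels are $s$ and $s'$ for each letter $s$, together with $0,1,\alpha_0,\alpha_1,\beta_0,\beta_1$. Let
\[
\begin{array}{rcl}
e&:&\mu X.\,{\oplus}\big\{s:{\with}\{s':X\}\ \text{(for each letter $s$)},\ \beta_0:X,\ \beta_1:X\big\},\\[2pt]
o&:&\mu X.\,{\oplus}\big\{0:{\oplus}\{1:{\with}\{\alpha_0:X\}\},\ 1:{\oplus}\{0:{\with}\{\alpha_1:X\}\}\big\},\\[2pt]
y_i&:&\mu X.\,{\with}\{i:X\}.
\end{array}
\]
The endpoint $e$ echoes letters and serves as memory. The endpoint $o$ turns the order in which it listens to $y_0$ and $y_1$ into a stream of bits.

The type of $m$ follows the control graph of $M$. For a set $V$ of unmarked states, put
\[
\langle q\rangle_V=
\begin{cases}
Z&\text{if }q=q_*,\\
X_q&\text{if }q\in V,\\
\nu X_q.\,B_{V\cup\{q\}}(q)&\text{otherwise.}
\end{cases}
\]
Writing $r,r_s,r_i$ for the successors of $q$, the body $B_V(q)$ is
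\[
{\with}\{s:\langle r\rangle_V\},\quad{\oplus}\{s':\langle r_s\rangle_V\}_s,\quad{\oplus}\{\alpha_i:\langle r_i\rangle_V\}_{i<2},\quad\text{or}\quad{\with}\{\beta_i:\langle r_i\rangle_V\}_{i<2},
\]
according as $q$ enqueues $s$, dequeues, reads $\alpha$ or reads $\beta$. Let $T=\mu Z.\,B_\varnothing(q_*)$. Give $m$ the type $\langle q_0\rangle_\varnothing[T/Z]$, where $q_0$ is the initial state.

The only $\mu$-formula in the tree of $m$ is $T$, and it occurs exactly at visits to $q_*$. If $T$ does not recur on a trace, that trace is a $\nu$-trace. If $T$ recurs, the least recurring formula is a closed subformula of $T$ from which $T$ can be reached. It must then contain a $\mu$, so it is $T$. Thus a trace of $m$ is a $\nu$-trace iff it visits $q_*$ finitely often. The other endpoints have no $\nu$-traces, and there are no gatherings.

\smallskip
\emph{If $n\in S$, then $\Delta$ is compatible.} Let $\alpha$ be a witness. Each label occurs in the $\with$-nodes of just one endpoint, its \emph{emitter}, and in the $\oplus$-nodes of just one, its \emph{acceptor}. Annotate the first $\oplus$ of round $t$ of $o$ with $y_{\alpha(t)}$. Annotate every other $\oplus$ with the emitter of its labels, and every $\with$ with their acceptor.

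On a fair path, $o$ consumes one message from each $y_i$ per round and emits $\alpha$. The endpoint $m$ simulates $M$ on $\alpha$ and on the sequence $\beta$ of its own choices. It never waits forever, since the memory is non-empty at each dequeue and $e$ returns letters in order. It dequeues, enqueues and reads $\alpha$ infinitely often. So every endpoint acts forever and every message is consumed. Finally, $q_*$ is visited finitely often, so $m$ follows a $\nu$-trace.

\smallskip
\emph{If $\Delta$ is compatible, then $n\in S$.} Take an executable routing. There are no closing steps, so all fair paths are infinite. Every emitted label is consumed, so it is sent only to its acceptor. Every $\oplus$ that is reached is eventually passed, so it is annotated with an emitter of one of its labels.

Among the nodes that are reached, only the first $\oplus$ of each round of $o$ therefore has a free annotation. That annotation determines the label received, since $y_i$ emits only $i$. Hence $o$ visits the same nodes on every fair path and emits one fixed sequence $\alpha$.

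For each $\beta$, there is a fair path on which the choices of $m$ are the successive bits of $\beta$. On it, $m$ simulates $M$ on $\alpha$ and $\beta$. The $\nu$-trace of this path can only be that of $m$, so $q_*$ is visited finitely often. Thus $n\in S$.

\smallskip
\emph{Two endpoints.} A $\Pi^1_1$ set has the same normal form without $\alpha$. Omitting $\alpha$, $o$, $y_0$ and $y_1$ from the construction gives $\Pi^1_1$-hardness with the endpoints $m$ and $e$ alone.\qed
\end{proof}

\end{document}
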